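\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Three profiles of linear inviscid damping]{A short proof of the three-profile decomposition for linear inviscid damping in a channel}
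\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Euler equations linearized at a monotone shear flow in a periodic channel, W.~Lu decomposed the stream function into a transported profile and two profiles generated by the walls. The profiles are smooth inside the channel and have limited regularity at the walls. We give a short, self-contained proof of these results. We differentiate the Rayleigh equation only in the direction along its critical layer, so that all singularities enter through boundary values at two points. The profiles are then read off from the binomial formula. The expansion near a wall is obtained without logarithmic losses. One supplementary assertion in Lu's statement fails for the Couette flow, and we prove its corrected form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main equations}
Let $I=[0,1]$, and let $b\in C^\infty(I)$ satisfy $b'>0$ on $I$. We linearize the Euler equations on $\T\times I$, with impermeable walls, at the flow $(b(y),0)$. The $k$-th Fourier modes of the vorticity and the stream function obey
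\begin{equation}\label{main}
\begin{cases}
\p_t\omega_k+ikb\,\omega_k-ikb''\psi_k=0,\qquad \omega_k(0,y)=\omega_0^k(y),\\
(\p_y^2-k^2)\psi_k=\omega_k,\qquad \psi_k(t,0)=\psi_k(t,1)=0.
\end{cases}
\end{equation}
It suffices to treat $k\ge1$. The first equation reads $\p_t\omega_k+ikL_k\omega_k=0$, where
\[
L_k=b-b''(\p_y^2-k^2)^{-1}
\]
and the inverse carries Dirichlet conditions. Since $L_k$ is bounded on $H^N(I)$, each $\omega_0^k\in H^N(I)$ gives a unique solution $\psi_k\in C([0,\infty),H^{N+2}(I))$.

We regard $L_k$ as an operator on $L^2(I)$ and make the usual spectral assumptions throughout.
\begin{itemize}
\item[(H1)] $L_k$ has no embedded eigenvalue, that is, no eigenvalue in $b(I)$.
\item[(H2)] $\omega_0^k$ has no component along discrete modes, that is, $c\mapsto(L_k-c)^{-1}\omega_0^k$ extends holomorphically to $\C\setminus b(I)$.
\end{itemize}
Condition (H2) is automatic when $L_k$ has no discrete eigenvalues. It is explicit in \cite{Jia1,Jia2}. In \cite{Lu} it is implicit in the representation formula of Section~2.1. It cannot simply be dropped, because an unstable mode grows exponentially.

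\subsection{Background on inviscid damping and boundary effects}
The decay of the velocity near the Couette flow goes back to Orr \cite{Orr}. For general monotone flows in a channel, the sharp linear rates are due to Wei, Zhang and Zhao \cite{WZZ1}. Jia \cite{Jia1} gave another proof and identified the leading terms, including those produced by the walls. Wei, Zhang and Zhu \cite{WZZhu} obtained the rates by a vector field method. For nonlinear results we refer to \cite{BM,IJ,MZ}.

Higher regularity is sensitive to the boundary. When $b''$ and the initial vorticity vanish near the walls, Jia \cite{Jia2} proved uniform Gevrey bounds for the profile. Zillinger \cite{Z1} showed that uniform bounds in high Sobolev norms fail in general, and in \cite{Z2} he separated a boundary layer from a more regular part.

The closest work is that of Lu \cite{Lu}, who showed that uniform smoothness is restored inside the channel if one uses three profiles instead of one. His proof, which is the only one we know of, extends the Green's function to the whole line. It then introduces recursively defined classes of functions with interacting logarithmic singularities, and shows by nested inductions that the resolvent preserves these classes. Our purpose is to reach the conclusions without this analysis.

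\subsection{Main results}
Put $\norm{g}_{H^m_k}=\sum_{j=0}^mk^{m-j}\norm{\p_y^jg}_{L^2(I)}$. Fix smooth cutoffs $\chi^{in}$ and $\chi^{b0}$, supported in $[1/16,15/16]$ and $[-1/4,1/4]$ respectively. Implicit constants may depend on $b$, the cutoffs and the number of derivatives in the estimate. They never depend on $k$, $t$ or $\omega_0^k$.

The first result is \cite[Theorem 1.1]{Lu}.

\begin{theorem}\label{thm:in}
Let $N\ge3$ and $\omega_0^k\in H^N(I)$. There are $\alpha^{in},\beta^{in},\gamma^{in}\in C([1,\infty),H^{N-3}(I))$ such that, for $t\ge1$,
\begin{equation}\label{dec:in}
\psi_k\chi^{in}=\frac{e^{-ikb(y)t}\alpha^{in}+e^{-ikb(0)t}\beta^{in}+e^{-ikb(1)t}\gamma^{in}}{(kt)^2},
\end{equation}
and, for $0\le m\le N-3$,
\[
\norm{\alpha^{in}(t)}_{H^m_k}+\norm{\beta^{in}(t)}_{H^m_k}+\norm{\gamma^{in}(t)}_{H^m_k}\lesssim\norm{\omega_0^k}_{H^{m+3}_k}.
\]
\end{theorem}

The second result describes the solution up to the wall $y=0$. The wall $y=1$ is symmetric.

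\begin{theorem}\label{thm:b}
Let $N\ge3$ and $\omega_0^k\in H^N(I)$. There are $\alpha^{b},\beta^{b},\gamma^{b}\in C([1,\infty),H^1(I))$ such that, for $t\ge1$,
\begin{equation}\label{dec:b}
\psi_k\chi^{b0}=\frac{e^{-ikb(y)t}\alpha^{b}+e^{-ikb(0)t}\beta^{b}+e^{-ikb(1)t}\gamma^{b}}{(kt)^2}
\end{equation}
and
\[
\norm{\alpha^{b}(t)}_{H^1_k}+\norm{\beta^{b}(t)}_{H^1_k}+\norm{\gamma^{b}(t)}_{H^1_k}\lesssim\norm{\omega_0^k}_{H^{3}_k}.
\]
These profiles have the following further properties.
\begin{enumerate}
\item If $\omega_0^k(0)=0$, then $\norm{\alpha^b(t)}_{H^2_k}\lesssim\norm{\omega_0^k}_{H^3_k}$.
\item If $\omega_0^k(0)=0$ and $N\ge4$, there are $\alpha^\sharp,\beta^\sharp\in C([1,\infty),H^1(I))$ with
\begin{gather*}
e^{-ikb(0)t}\beta^b=(kt)^{-1}\big(e^{-ikb(y)t}\alpha^\sharp+e^{-ikb(0)t}\beta^\sharp\big),\\
\norm{\alpha^\sharp(t)}_{H^1_k}+\norm{\beta^\sharp(t)}_{H^1_k}\lesssim\norm{\omega_0^k}_{H^4_k}.
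\end{gather*}
\item If $\omega_0^k(1)=0$ and $N\ge4$, then $\norm{\gamma^b(t)}_{H^1_k}\lesssim(kt)^{-1}\norm{\omega_0^k}_{H^4_k}$.
\end{enumerate}
\end{theorem}

Regrouping the terms gives the expansion in the form of \cite[Theorem 1.3]{Lu}.

\begin{corollary}\label{cor}
Let $N\ge3$ and $\omega_0^k\in H^N(I)$. There are $\alpha_j,\beta_j,R\in C([1,\infty),H^1(I))$ such that, for $t\ge1$,
\begin{equation}\label{dec:Lu}
\psi_k\chi^{b0}=\sum_{j=1}^{N-2}\frac{e^{-ikb(y)t}\alpha_j+e^{-ikb(0)t}\beta_j}{(kt)^{j+1}}+\frac{R}{(kt)^{N-1}},
\end{equation}
\begin{equation}\label{bd:Lu}
\norm{\alpha_j(t)}_{H^1_k}+\norm{\beta_j(t)}_{H^1_k}\lesssim\norm{\omega_0^k}_{H^{j+2}_k},
\qquad \norm{R(t)}_{H^1_k}\lesssim\norm{\omega_0^k}_{H^N_k}.
\end{equation}
If $\omega_0^k(0)=0$, then also $\norm{\alpha_1(t)}_{H^2_k}\lesssim\norm{\omega_0^k}_{H^3_k}$. In that case one can take $\beta_1\equiv0$ when $N=3$ or $\omega_0^k(1)=0$. Otherwise one can take $\beta_1=e^{-ik(b(1)-b(0))t}\gamma^b$, which is the contribution of the opposite wall.
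\end{corollary}

\begin{remark}
In \cite{Lu} the coefficients with $j\ge2$ are bounded in $L^2$ with a factor $1+\log^{2(j-1)}\langle t\rangle$, and the bound for $R$ has a factor $1+\log^{2(N-3)}\langle t\rangle$. Thus \eqref{bd:Lu} is stronger. Here, as in \cite{Lu}, the coefficients depend on $t$, so they are not unique. With our choice the expansion is exact after at most two orders.
\end{remark}

\begin{remark}\label{rem:false}
It is asserted in \cite[Theorem 1.3]{Lu} that $\omega_0^k(0)=0$ alone gives $\beta_1\equiv0$. For $N\ge4$ this is false, because the opposite wall contributes a term of size $t^{-2}$ throughout the channel. Appendix~\ref{app} gives an explicit example. This is the only conclusion of the two theorems that we have had to modify.
\end{remark}

The proof goes as follows. In the variable $v=kb(y)$, the singular coefficient of the Rayleigh equation is $1/(v-c)$, and it is annihilated by $D=\p_v+\p_c$. If $\Phi$ solves the equation, then $D^n\Phi$ solves an equation of the same type. The only new feature is that $D^n\Phi$ does not vanish at the two walls, and the equation itself determines these boundary values. On the time side, $D$ becomes $X=\p_v+it$, which differentiates the transported profile. The other two profiles are differentiated by $\p_v$. Expanding the right side of $(it)^2=(X-\p_v)^2$ gives the decay and separates the profiles at the same time. We never need to describe the singularity at $v=c$.

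Several ingredients come from earlier work. The derivative $D$ is the ``good derivative'' used in \cite{WZZ1,BCV}, and it is equivalent to the shift of variables in \cite{Jia2,Lu}. The field $X$, and the control of the boundary values of $X\psi_k$ by normal derivatives, appear in \cite{WZZhu}. Our limiting absorption principle is a weak formulation of the compactness argument in \cite{WZZ2,Jia1,Jia2}. The division of the spectrum into three parts follows \cite{Lu}. The simplification lies in the treatment of the boundary values in Section~\ref{sec:sing} and in the algebraic formulas for the profiles in Section~\ref{sec:proofs}. No result from these papers is used without proof.

\section{Preliminaries}

\subsection{Change of variables}
We apply the Liouville transformation, scaled so as to remove $k$. Set
\[
v=kb(y),\qquad v_\ell=kb(\ell)\quad(\ell=0,1),\qquad J=[v_0,v_1],
\]
and regard
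\[
s=b'(y)^{1/2},\qquad \phi=k^2s\,\psi_k,\qquad f=s^{-3}\omega_k,\qquad f_0=s^{-3}\omega_0^k
\]
as functions of $v\in J$. Primes on functions of $v$ denote $\p_v$. Since $\p_y=ks^2\p_v$, the system \eqref{main} becomes
\begin{equation}\label{sys}
\p_tf+i(vf-a\phi)=0,\qquad \phi''-Q\phi=f,\qquad \phi|_{\p J}=0,
\end{equation}
with the real coefficients $a=b''(y)/(kb'(y)^2)$ and $Q=s^{-4}+s''/s$.

The functions $s^{\pm1}$, $Q$, $ka$ and all their $v$-derivatives are bounded uniformly in $k$. Since $|J|\approx k\ge1$, the space $H^1(J)$ embeds in $L^\infty(J)$ and is an algebra, with uniform constants. The chain rule gives
\begin{equation}\label{scale}
\norm{g(kb(\cdot))}_{H^m_k}\approx k^{m-1/2}\norm{g}_{H^m(J)},\qquad
M_n:=\norm{f_0}_{H^n(J)}\approx k^{1/2-n}\norm{\omega_0^k}_{H^n_k}.
\end{equation}
For $u\in H^1_0(J)$ and $g=k^{-2}s^{-1}u$, undoing the change of variables gives
\begin{equation}\label{coer}
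\int_J\big(|u'|^2+Q|u|^2\big)\,dv=k^3\int_I\big(|\p_yg|^2+k^2|g|^2\big)\,dy\approx\norm{u}_{H^1(J)}^2.
\end{equation}
From now on, norms without the subscript $k$ are taken over $J$ unless otherwise indicated. We write $H^{-1}$ for the dual of $H^1_0(J)$, and $|u|_\p=|u(v_0)|+|u(v_1)|$.

\subsection{The spectral density function}
The operator $\mathcal L=v-a(\p_v^2-Q)^{-1}$ equals $s^{-3}kL_ks^3$. By (H2), the function
\[
\Phi(c)=(\p_v^2-Q)^{-1}(\mathcal L-c)^{-1}f_0
\]
is holomorphic on $\C\setminus J$ with values in $H^2$. It solves the Rayleigh equation
\begin{equation}\label{ray}
\p_v^2\Phi=Q\Phi+\frac{a\Phi+f_0}{v-c},\qquad \Phi|_{\p J}=0.
\end{equation}
By this equation, $\Phi$ is in fact holomorphic with values in $H^{N+2}$. This justifies all derivatives and boundary values taken below.

Let $\delta\in(0,1]$ be the constant fixed in Proposition~\ref{lap}. For $t\ge1$, let $\Gamma_t$ be the curve $\dist(c,J)=\delta/t$, oriented clockwise. It consists of two horizontal segments and two semicircles, and $|e^{-ict}|\le e$ on it. Cauchy's formula for $f(t)=e^{-it\mathcal L}f_0$ gives
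\begin{equation}\label{rep}
\phi=\I[\Phi],\qquad\text{where}\quad \I[u](t,v):=\frac1{2\pi i}\int_{\Gamma_t}e^{-ict}u(c,v)\,dc.
\end{equation}
We shall use the notation
\[
\Omega=\{c:0<\dist(c,J)\le\delta\},\qquad \rho(c)=\min\{1,|c-v_0|,|c-v_1|\},\qquad \Lambda=1+\log(1/\rho).
\]

\section{The limiting absorption principle}

For $h\in H^1_0(J)$, extended by zero, let $\Ca[h](c)=\int_J h(v)(v-c)^{-1}\,dv$.

\begin{lemma}\label{cauchy}
The function $\Ca[h]$ extends continuously from each of the half-planes $\pm\im c>0$ to its closure. For $c,\tilde c$ in the same closed half-plane,
\begin{equation}\label{C1}
|\Ca[h](c)|\lesssim\norm{h}_{L^2}^{1/2}\norm{h'}_{L^2}^{1/2},\qquad
|\Ca[h](c)-\Ca[h](\tilde c)|\lesssim|c-\tilde c|^{1/2}\norm{h'}_{L^2}.
\end{equation}
Let $\lambda\in\R$. If $h$ is real, then $\im\Ca[h](\lambda\pm i0)=\pm\pi h(\lambda)$. If $h(\lambda)=0$, then $h/(v-\lambda)\in L^2$, and both limits $\Ca[h](\lambda\pm i0)$ equal $\int_Jh/(v-\lambda)\,dv$.
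\end{lemma}

\begin{proof}
For $\im c>0$ we have $\Ca[h](c)=i\int_0^\infty e^{ic\xi}\widehat h(\xi)\,d\xi$, and the lower half-plane is symmetric. The bounds \eqref{C1} follow from the Cauchy--Schwarz inequality, since $|e^{ic\xi}|\le1$ and $|e^{ic\xi}-e^{i\tilde c\xi}|\le\min\{2,|c-\tilde c|\xi\}$. For real $h$, the imaginary part of $\Ca[h]$ is $\pm\pi$ times the Poisson integral of $h$. The last assertion follows from Hardy's inequality and dominated convergence.
\end{proof}

We apply the lemma to $h=F\zeta$ with $F\in H^1$ and $\zeta\in H^1_0$. Since $h(v_\ell)=0$, the two limits of $\Ca[h]$ at $v_\ell$ agree. Hence, for all $c,\tilde c\notin J$ and $\ell\in\{0,1\}$,
\begin{equation}\label{mult}
\begin{gathered}
\Big\|\frac F{v-c}\Big\|_{H^{-1}}\lesssim\norm{F}_{H^1},\\
\Big\|\frac F{v-c}-\frac F{v-\tilde c}\Big\|_{H^{-1}}\lesssim\big(|c-v_\ell|^{1/2}+|\tilde c-v_\ell|^{1/2}\big)\norm F_{H^1}.
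\end{gathered}
\end{equation}
In particular, the Rayleigh operator
\[
\Ra_cu=u''-Qu-\frac{au}{v-c}
\]
is bounded from $H^1$ to $H^{-1}$, uniformly in $c$ and $k$.

\begin{proposition}[Limiting absorption principle]\label{lap}
There is a constant $\delta$, depending only on $b$, with $0<\delta\le\min\{1,\frac1{48}\min b'\}$, such that for $c\in\Omega$ and $u\in H^1$,
\begin{equation}\label{lap1}
\norm u_{H^1}\lesssim\norm{\Ra_cu}_{H^{-1}}+|u|_\p.
\end{equation}
Moreover, if $u''=G+F/(v-c)$ with $G\in L^2$ and $F\in H^1$, then
\begin{equation}\label{lap2}
|u'|_\p\lesssim\Lambda(c)\big(\norm u_{H^1}+\norm G_{L^2}+\norm F_{H^1}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta_\ell(v)=\max\{0,1-|v-v_\ell|/\min b'\}$. After subtracting $\sum_\ell u(v_\ell)\theta_\ell$, it suffices to prove \eqref{lap1} for $u\in H^1_0$. If this fails for every $\delta$, there are modes $k_n$ satisfying (H1), points $c_n\notin J$ and functions $u_n\in H^1_0$ such that
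\[
\dist(c_n,J)\to0,\qquad\norm{u_n}_{H^1}=1,\qquad\norm{\Ra_{c_n}u_n}_{H^{-1}}\to0.
\]
Testing against $\overline{u_n}$ gives
\begin{equation}\label{test}
\int_J\big(|u_n'|^2+Q|u_n|^2\big)\,dv+\Ca[a|u_n|^2](c_n)\to0.
\end{equation}
The first term is real and bounded below by \eqref{coer}, while the second is $O(1/k_n)$. Thus $k_n$ is bounded. Along a subsequence, $k_n=k$ is constant, $c_n\to\lambda\in J$ within one closed half-plane, and $u_n\to u$ weakly in $H^1_0$ and uniformly.

By \eqref{C1}, we have $\Ca[h_n](c_n)\to\Ca[h](\lambda\pm i0)$ whenever $h_n$ is bounded in $H^1_0$ and tends to $h$ in $L^2$. So \eqref{test} shows that $\Ca[a|u|^2](\lambda\pm i0)$ is real and nonzero. It follows that $au\not\equiv0$ and $(au)(\lambda)=0$. Therefore $g=au/(v-\lambda)$ is a nonzero element of $L^2$. Passing to the limit in $\Ra_{c_n}u_n$ against a fixed test function gives $u''-Qu=g$. Then $\mathcal Lg=vg-au=\lambda g$, which contradicts (H1).

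We prove \eqref{lap2} at $v_0$, the other endpoint being symmetric. We have
\[
-u'(v_0)=\int_J(\theta_0u')'\,dv=\int_J(\theta_0'u'+\theta_0G)\,dv+\Ca\big[\theta_0(F-F(v_0))\big](c)+F(v_0)\int_J\frac{\theta_0\,dv}{v-c}.
\]
The last integral is $O(\Lambda)$ by direct integration, and \eqref{C1} bounds the middle term.
\end{proof}

\section{Singularity structure of the spectral density function}\label{sec:sing}

Set
\[
D=\p_v+\p_c,\qquad \Phi_n=D^n\Phi,\qquad \Omega_\ell=\{c\in\Omega:|c-v_{1-\ell}|\ge\delta\}.
\]
Thus $v_\ell$ is the only endpoint that can be approached within $\Omega_\ell$. We call $\sigma$ \emph{admissible at $v_\ell$} if $\sigma=1$, or if $\sigma=2$ and $f_0(v_\ell)=0$. The following proposition contains all that we need to know about $\Phi$.

\begin{proposition}\label{prop}
For $c\in\Omega_0\cap\Omega_1$ and $0\le n\le N-1$,
\begin{equation}\label{P1}
\norm{\Phi_n(c)}_{H^1}\lesssim M_{n+1}.
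\end{equation}
If $\sigma$ is admissible at $v_\ell$, then for $c\in\Omega_\ell$ and $0\le n\le\sigma$,
\begin{equation}\label{P2}
\norm{\Phi_n(c)}_{H^1}\lesssim\Lambda^nM_{n+1}.
\end{equation}
If in addition $N\ge\sigma+2$, there is $U\in H^1$, independent of $c$, such that for $c\in\Omega_\ell$,
\begin{equation}\label{P3}
\norm U_{H^1}\lesssim M_{\sigma+2},\qquad
\Big\|\Phi_{\sigma+1}(c)-\frac U{c-v_\ell}\Big\|_{H^1}\lesssim\rho^{-1/2}M_{\sigma+2}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: reduction to boundary values.}
Since $D(v-c)=0$, equation \eqref{ray} gives
\begin{equation}\label{rayn}
\p_v^2\Phi_n=D^n(Q\Phi)+\frac{D^n(a\Phi+f_0)}{v-c}.
\end{equation}
Let $E_n=M_{n+1}+\sum_{j\le n}\norm{\Phi_j}_{H^1}$ and $E_{-1}=0$. By Leibniz' rule and \eqref{mult},
\begin{equation}\label{force}
\norm{\Ra_c\Phi_n}_{H^{-1}}\lesssim M_{n+1}+E_{n-1}.
\end{equation}
Proposition~\ref{lap} then yields, for all $c\in\Omega$,
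\begin{equation}\label{rec}
E_n\lesssim M_{n+1}+E_{n-1}+|\Phi_n|_\p,\qquad |\p_v\Phi_n|_\p\lesssim\Lambda E_n.
\end{equation}
On $\p J$ we have $\p_c^j\Phi=0$ for every $j\ge0$, and in particular $\Phi_1=\p_v\Phi$. Hence
\begin{equation}\label{low}
E_0\lesssim M_1,\qquad|\p_v\Phi|_\p\lesssim\Lambda M_1,\qquad E_1\lesssim\Lambda M_2,\qquad|\p_v\Phi_1|_\p\lesssim\Lambda^2M_2.
\end{equation}

{\bf Step 2: proof of \eqref{P1}.}
Here $|v-c|\ge\delta$ on $\p J$, and $\Lambda\lesssim1$. Let $T_n=\sum_{i+j\le n}|\p_c^i\p_v^j\Phi|_\p$. We show by induction that $E_n+T_n\lesssim M_{n+1}$. For $n\le1$ this follows from \eqref{low}. Let $n\ge2$, and consider the boundary values of $\p_c^{n-j}\p_v^j\Phi$.
\begin{itemize}
\item For $j=0$ they vanish.
\item For $j\ge2$ they are $O(T_{n-2}+M_{n-1})$, as we see by applying $\p_c^{n-j}\p_v^{j-2}$ to \eqref{ray}.
\item For $j=1$ they differ from those of $\p_v\Phi_{n-1}$ by terms with $j\ge2$, and $|\p_v\Phi_{n-1}|_\p\lesssim E_{n-1}$ by \eqref{rec}.
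\end{itemize}
Thus $T_n\lesssim T_{n-1}+E_{n-1}\lesssim M_n$. Since $|\Phi_n|_\p\lesssim T_n$, the first inequality in \eqref{rec} closes the induction.

In view of \eqref{P1}, it remains to prove \eqref{P2} and \eqref{P3} in the slit disc $\{|c-v_\ell|\le\delta\}\setminus J$. We restrict $c$ to this set, on which $\rho=|c-v_\ell|$ and $|c-v_{1-\ell}|\ge\delta$.

{\bf Step 3: proof of \eqref{P2}.}
Since $\p_c=D-\p_v$, we have
\[
\p_c^2=D^2-2\p_vD+\p_v^2,\qquad \p_c^3=D^3-3\p_vD^2+2\p_v^2D+\p_c\p_v^2.
\]
Apply these identities to $\Phi$ on $\p J$, where the left sides vanish. Using \eqref{rayn} with $n=0,1$, we find that on $\p J$,
\begin{align}
\Phi_2&=2\p_v\Phi_1-\frac{f_0}{v-c},\label{tr2}\\
\Phi_3&=3\p_v\Phi_2-2Q\,\p_v\Phi-\frac{2(a\,\p_v\Phi+f_0')}{v-c}-\frac{f_0}{(v-c)^2}.\label{tr3}
\end{align}
For $n\le1$, the bound \eqref{P2} is contained in \eqref{low}. If $f_0(v_\ell)=0$, then \eqref{tr2} and \eqref{low} give $|\Phi_2|_\p\lesssim\Lambda^2M_2$. By \eqref{rec},
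\begin{equation}\label{low2}
E_2\lesssim\Lambda^2M_3,\qquad|\p_v\Phi_2|_\p\lesssim\Lambda^3M_3.
\end{equation}
This proves \eqref{P2}.

{\bf Step 4: proof of \eqref{P3}.}
Let $M=M_{\sigma+2}$ and $V(c)=(c-v_\ell)\Phi_{\sigma+1}(c)$. We claim that there is a constant $\kappa=O(M)$ with
\begin{equation}\label{V}
\norm{\Ra_cV(c)}_{H^{-1}}+|V(c,v_{1-\ell})|+|V(c,v_\ell)-\kappa|\lesssim\rho^{1/2}M.
\end{equation}
By \eqref{force} and \eqref{low}--\eqref{low2}, the first two terms are $O(\rho\Lambda^3M)$, which suffices. If $\sigma=1$, then \eqref{tr2} bounds the third term, with $\kappa=f_0(v_\ell)$.

If $\sigma=2$, put $g(c)=\p_v\Phi(c,v_\ell)$. In this case $\p_v^2\Phi(c,v_\ell)=0$ by \eqref{ray}, so
\[
|\p_cg(c)|=|\p_v\Phi_1(c,v_\ell)|\lesssim\Lambda^2M\lesssim\rho^{-1/2}M.
\]
Integrating along radii and circular arcs of the slit disc, we obtain $g(c)=g_*+O(\rho^{1/2}M)$ for a constant $g_*$. Taking $\rho=\delta$ shows that $g_*=O(M)$. Now \eqref{tr3} gives \eqref{V} with $\kappa=2a(v_\ell)g_*+2f_0'(v_\ell)$.

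From \eqref{V} and \eqref{lap1} we get $\norm{V(c)}_{H^1}\lesssim M$. For two points $c,\tilde c$ of the slit disc,
\[
\Ra_c\big(V(c)-V(\tilde c)\big)=\Ra_cV(c)-\Ra_{\tilde c}V(\tilde c)+\frac{aV(\tilde c)}{v-c}-\frac{aV(\tilde c)}{v-\tilde c}.
\]
So \eqref{lap1}, \eqref{V} and \eqref{mult} give
\[
\norm{V(c)-V(\tilde c)}_{H^1}\lesssim\big(\rho(c)^{1/2}+\rho(\tilde c)^{1/2}\big)M.
\]
Hence $V(\tilde c)$ has a limit $U$ in $H^1$ as $\tilde c\to v_\ell$, and $\norm{V(c)-U}_{H^1}\lesssim\rho^{1/2}M$. Dividing by $c-v_\ell$ gives \eqref{P3}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Technical lemmas}
We first bound the integral $\I$ defined in \eqref{rep}. The factor $k$ below comes from the length of $\Gamma_t$, and it will be absorbed when we return to the variable $y$.

\begin{lemma}\label{osc}
Let $t\ge1$.
\begin{enumerate}
\item Let $Y$ be a Banach space. If $\norm U_Y\le M$ and $\norm{u(c)-U/(c-v_\ell)}_Y\le\rho^{-1/2}M$ on $\Gamma_t$, then $\norm{\I[u]}_Y\lesssim kM$.
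\item If $\norm{F(c)}_{H^1}\le\Lambda^2M$ on $\Gamma_t$, then $\norm{\I[F/(v-c)]}_{L^2}\lesssim kM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\I[U/(c-v_\ell)]=-e^{-iv_\ell t}U$ and $\int_{\Gamma_t}\rho^{-1/2}|dc|\lesssim k$.

For (2), let $\eps=\delta/t$. On the semicircles, $\rho=\eps$ and $\norm{(v-c)^{-1}}_{L^2}\lesssim\eps^{-1/2}$. They therefore contribute $O(\eps^{1/2}\Lambda^2M)=O(M)$. On a horizontal side, write $c=\lambda\pm i\eps$ and separate the two occurrences of $v$ by setting
\[
K(v,z)=\int_Je^{-ict}\frac{F(c,z)}{v-\lambda\mp i\eps}\,d\lambda,\qquad v\in\R,\quad z\in J.
\]
This is a convolution with $(v\mp i\eps)^{-1}$, whose Fourier transform is bounded by $2\pi$. The Sobolev inequality in $z$ and Plancherel's theorem in $v$ give
\[
\int_J|K(v,v)|^2\,dv\lesssim\int_\R\norm{K(v,\cdot)}_{H^1}^2\,dv\lesssim\int_J\norm{F(\lambda\pm i\eps)}_{H^1}^2\,d\lambda\lesssim kM^2.\qedhere
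\]
\end{proof}

Fix $\eta\in C_c^\infty(-2\delta,2\delta)$ with $\eta=1$ near $[-\delta,\delta]$, and let $\eta_\ell(c)=\eta(\re c-v_\ell)$. Define
\[
\phi^\ell=\I[\eta_\ell\Phi],\qquad \phi^{in}=\I[(1-\eta_0-\eta_1)\Phi],\qquad \phi^{b}=\I[(1-\eta_1)\Phi].
\]
Then
\begin{equation}\label{split}
\phi=\phi^{in}+\phi^0+\phi^1=\phi^b+\phi^1.
\end{equation}
Within $\Omega$, the three cutoffs above are supported in $\Omega_\ell$, $\Omega_0\cap\Omega_1$ and $\Omega_0$ respectively. All the functions in \eqref{split} belong to $C([1,\infty),H^{N+2})$, since $\Gamma_t$ varies continuously with $t$.

Let $\p_c$ act on the cutoffs as the derivative in $\re c$. The cutoffs vary only where $\Gamma_t$ is horizontal, so we may integrate by parts along this closed curve. If $u$ is a cutoff times a holomorphic function, or a derivative of such a product, we obtain
\begin{equation}\label{ibp}
it\,\I[u]=\I[\p_cu],\qquad X\I[u]=\I[Du],\qquad\text{where } X:=\p_v+it=e^{-ivt}\p_ve^{ivt}.
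\end{equation}

\begin{lemma}\label{vf}
For $0\le n\le N-1$,
\begin{equation}\label{X1}
\norm{X^n\phi^{in}}_{H^2}\lesssim kM_{n+1}.
\end{equation}
If $\sigma$ is admissible at $v_0$, then
\begin{align}
\norm{X^n\phi^b}_{H^2}&\lesssim kM_{n+1}\qquad\text{for }0\le n\le\sigma,\label{X2}\\
\norm{X^{\sigma+1}\phi^b}_{H^1}&\lesssim kM_{\sigma+2}\qquad\text{if }N\ge\sigma+2.\label{X3}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta$ be the cutoff defining $\phi^{in}$ or $\phi^b$. By \eqref{ibp} and \eqref{ray},
\[
X^n\I[\zeta\Phi]=\I[D^n(\zeta\Phi)],\qquad
\p_v^2X^n\I[\zeta\Phi]=\I[D^n(\zeta Q\Phi)]+\I\Big[\frac{D^n(\zeta(a\Phi+f_0))}{v-c}\Big].
\]
By \eqref{P1} or \eqref{P2}, each of the three expressions $D^n(\cdots)$ is $O(\Lambda^2M_{n+1})$ in $H^1$. So Lemma~\ref{osc}, with $U=0$ in part (1), gives \eqref{X1} and \eqref{X2}.

The cutoff $\zeta=1-\eta_1$ equals $1$ for $|c-v_0|\le\delta$. Hence \eqref{P2} and \eqref{P3} show that
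\[
D^{\sigma+1}(\zeta\Phi)=\frac{U}{c-v_0}+O(\rho^{-1/2}M_{\sigma+2})\quad\text{in }H^1.
\]
Lemma~\ref{osc}(1) gives \eqref{X3}.
\end{proof}

Next we show that $\phi^\ell$ does not oscillate in $v$ away from the wall $v_\ell$. Let
\[
J_\ell=\{v\in J:|v-v_\ell|\ge3\delta\}.
\]

\begin{lemma}\label{wall}
Let $\sigma$ be admissible at $v_\ell$, let $m\ge0$, and suppose that $n:=\max\{m+\sigma-1,\sigma+2\}\le N$. Then
\[
t^{\sigma+1}\norm{\phi^\ell}_{H^m(J_\ell)}\lesssim kM_n.
\]
\end{lemma}

\begin{proof}
For $v\in J_\ell$ and $c$ in the support of $\eta_\ell$ we have $|v-c|\ge\delta$, so \eqref{ray} is a regular equation there. Using it repeatedly, we write
\begin{equation}\label{reduce}
\p_v^r\Phi=A_r\Phi+B_r\p_v\Phi+\sum_{0\le q\le r-2}C_{r,q}\,\p_v^qf_0,
\end{equation}
where the coefficients and their derivatives in $(c,v)$ are uniformly bounded. For $j\le m$, \eqref{ibp} gives
\[
(it)^{\sigma+1}\p_v^j\phi^\ell=\I\big[(D-\p_v)^{\sigma+1}\p_v^j(\eta_\ell\Phi)\big].
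\]
The integrand is a linear combination of the terms $D^p(\eta_\ell\p_v^r\Phi)$ with $p\le\sigma+1$ and $p+r=j+\sigma+1$. By \eqref{reduce}, it is a sum of terms
\[
A\Phi_p,\quad A\,\p_v\Phi_p\quad(p\le\sigma+1),\qquad A\,\p_v^qf_0\quad(q\le m+\sigma-1).
\]
Here each coefficient $A(c,v)$ is bounded and Lipschitz in $c$, uniformly for $v\in J_\ell$, and vanishes outside the support of $\eta_\ell$. In particular,
\[
\frac{A(c,v)}{c-v_\ell}=\frac{A(v_\ell,v)}{c-v_\ell}+O(1).
\]
By \eqref{P2} and \eqref{P3}, every term satisfies the hypothesis of Lemma~\ref{osc}(1) with $Y=L^2(J_\ell)$ and $M\lesssim M_n$.
\end{proof}

Finally, we record how to return to the variable $y$. Let $\chi$ be $\chi^{in}$ or $\chi^{b0}$, and let $J'\subset J$ be an interval containing the image of $I\cap\operatorname{supp}\chi$. A term $t^{-p}\tilde g$ in $\phi$ corresponds to the term $(kt)^{-p}g$ in $\psi_k\chi$, where $g=k^{p-2}\chi s^{-1}\tilde g$. By \eqref{scale},
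\begin{equation}\label{back}
\norm{\tilde g}_{H^m(J')}\lesssim kM_n\quad\Longrightarrow\quad\norm g_{H^m_k}\lesssim k^{p+m-1-n}\norm{\omega_0^k}_{H^n_k}.
\end{equation}
In every application below $n\ge p+m-1$, so the power of $k$ is at most $1$. Since $\delta\le\frac1{48}\min b'$, we may take $J'=J_0\cap J_1$ for $\chi^{in}$ and $J'=J_1$ for $\chi^{b0}$. The profiles defined below involve at most three derivatives of the functions in \eqref{split}. They are therefore continuous in $t$ with values in $H^{N-1}$.

\subsection{Proof of Theorem \ref{thm:in}}
Set
\[
\tilde\alpha^{in}=t^2e^{ivt}\phi^{in},\qquad\tilde\beta^{in}=t^2e^{iv_0t}\phi^0,\qquad\tilde\gamma^{in}=t^2e^{iv_1t}\phi^1.
\]
Then \eqref{split} gives \eqref{dec:in}. Let $j\le m\le N-3$. Since $it=X-\p_v$,
\[
\p_v^j\tilde\alpha^{in}=t^2e^{ivt}X^j\phi^{in}=-e^{ivt}\big(X^{j+2}-2\p_vX^{j+1}+\p_v^2X^j\big)\phi^{in}.
\]
So $\norm{\tilde\alpha^{in}}_{H^m}\lesssim kM_{m+3}$ by \eqref{X1}. Lemma~\ref{wall} with $\sigma=1$ gives the same bound for $\tilde\beta^{in}$ and $\tilde\gamma^{in}$ on $J_0\cap J_1$. We conclude by \eqref{back} with $p=2$ and $n=m+3$.\qed

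\subsection{Proof of Theorem \ref{thm:b}}
We use $-t^2=\p_v^2+(X^2-2\p_vX)$ and set
\[
\tilde\alpha^b=-e^{ivt}\p_v^2\phi^b,\qquad
\tilde\beta^b=-e^{iv_0t}(X^2-2\p_vX)\phi^b,\qquad
\tilde\gamma^b=t^2e^{iv_1t}\phi^1.
\]
Then \eqref{split} gives \eqref{dec:b}. Note that $\p_v^j\tilde\alpha^b=-e^{ivt}\p_v^2X^j\phi^b$. Lemmas~\ref{vf} and~\ref{wall} with $\sigma=1$ therefore give
\[
\norm{\tilde\alpha^b}_{H^1}+\norm{\tilde\beta^b}_{H^1}+\norm{\tilde\gamma^b}_{H^1(J_1)}\lesssim kM_3.
\]
The main bound follows from \eqref{back} with $(p,m,n)=(2,1,3)$.

Suppose that $\omega_0^k(0)=0$, so that $\sigma=2$ is admissible at $v_0$. Then \eqref{X2} gives $\norm{\tilde\alpha^b}_{H^2}\lesssim kM_3$, and (1) follows from \eqref{back} with $(p,m,n)=(2,2,3)$. Next,
\[
it\,(X^2-2\p_vX)=(X-\p_v)(X^2-2\p_vX)=2\p_v^2X+(X^3-3\p_vX^2).
\]
Hence $te^{-iv_0t}\tilde\beta^b=e^{-ivt}\tilde\alpha^\sharp+e^{-iv_0t}\tilde\beta^\sharp$, where
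\[
\tilde\alpha^\sharp=2ie^{ivt}\p_v^2X\phi^b,\qquad\tilde\beta^\sharp=ie^{iv_0t}(X^3-3\p_vX^2)\phi^b.
\]
If $N\ge4$, both functions are $O(kM_4)$ in $H^1$ by \eqref{X2} and \eqref{X3}. So (2) follows from \eqref{back} with $(p,m,n)=(3,1,4)$.

Finally, suppose that $\omega_0^k(1)=0$ and $N\ge4$. Lemma~\ref{wall} with $\sigma=2$ gives $\norm{t\tilde\gamma^b}_{H^1(J_1)}\lesssim kM_4$, and (3) follows in the same way.\qed

\subsection{Proof of Corollary \ref{cor}}
Put $\gamma=e^{-ik(b(1)-b(0))t}\gamma^b$ and $\alpha_1=\alpha^b$. Every function in \eqref{dec:Lu} that is not listed below is taken to be zero.
\begin{itemize}
\item If $\omega_0^k(0)\ne0$, take $\beta_1=\beta^b+\gamma$.
\item If $\omega_0^k(0)=0$ and $N=3$, take $R=e^{-ikb(0)t}(\beta^b+\gamma)$.
\item If $\omega_0^k(0)=0\ne\omega_0^k(1)$ and $N\ge4$, take $\beta_1=\gamma$, $\alpha_2=\alpha^\sharp$ and $\beta_2=\beta^\sharp$.
\item If $\omega_0^k(0)=\omega_0^k(1)=0$ and $N\ge4$, take $\alpha_2=\alpha^\sharp$ and $\beta_2=\beta^\sharp+kt\gamma$.
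\end{itemize}
In each case the assertions follow from Theorem~\ref{thm:b}.\qed

\appendix
\section{The contribution of the opposite wall}\label{app}

We justify Remark~\ref{rem:false}. Take $b(y)=y$, $k=1$ and $\omega_0^1(y)=y$. Then $L_1$ is multiplication by $y$, so (H1) and (H2) hold. Also $\omega_0^1(0)=0$. The solution is $\omega_1=ye^{-iyt}$ and
\begin{gather*}
\psi_1(t,y)=P(t,y)-P(t,0)\frac{\sinh(1-y)}{\sinh1}-P(t,1)\frac{\sinh y}{\sinh1},\\
P(t,y)=e^{-iyt}\Big(\frac{2it}{(1+t^2)^2}-\frac y{1+t^2}\Big).
\end{gather*}
Let $\chi^{b0}=1$ on $[0,1/8]$, as in \cite{Lu}, and let $\zeta\in C_c^\infty(0,1/8)$ be nonnegative and not identically zero. Then
\[
\lim_{t\to\infty}t^2\Big|\int_I\psi_1\zeta\,dy\Big|=\int_I\frac{\sinh y}{\sinh1}\,\zeta\,dy>0.
\]
Suppose that \eqref{dec:Lu} held with $N\ge4$ and $\beta_1\equiv0$, even with the weaker bounds of \cite{Lu}. Since $\alpha_1$ is bounded in $H^1$, an integration by parts gives $\int_Ie^{-iyt}\alpha_1\zeta\,dy=O(1/t)$. All the other terms in \eqref{dec:Lu} are $o(t^{-2})$ in $L^2$. The limit above would then be zero, a contradiction.

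\end{document}
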